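# Energy Games with a Counter for Every Data Value

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study energy parity games whose counters are indexed by values from an infinite data domain. One player chooses data values, and must keep all counters non-negative while satisfying a parity condition. Her opponent chooses among finitely many moves. These are the single-sided parity games on Petri nets with data. We prove that over unordered data the winner is decidable for any given initial credit, and that a finite-state winning strategy can be computed whenever a winning strategy exists.

The proof rests on a second theorem, which also covers ordered data, other Ramsey domains, and counters indexed by tuples. Deciding whether some initial credit and some finite-state strategy win is coNExpTime-complete. As an application, single-sided realizability for the Logic of Repeating Values remains decidable when specifications can also count the occurrences of each value in separate variables.

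## 1. Introduction

A *data word* is a sequence whose positions carry values from an infinite domain, such as identifiers of tasks, clients or resources. Traces of reactive systems have this form. The *realizability problem* asks whether some system produces only traces that meet a given specification, whatever its environment does.

Figueira, Majumdar and Praveen [FMP20] studied this problem for the Logic of Repeating Values (LRV). They proved it undecidable in general. They also proved it decidable in the *single-sided* case, where only the system handles data, provided that the logic looks for repetitions only in the past. They presented their work as a first step towards richer structures.

Their algorithm is a reduction to energy games. It works because the logic retains only bounded information about each value, such as the set of variables under which it has occurred. Finitely many counters then suffice, one for each such set. The method stops as soon as a value has a count of its own. The requirement that every task be processed at most as often as it was submitted already needs a counter for every identifier.

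The natural arenas for such specifications are Petri nets with data, also called data vector addition systems with states (data VASS). Several one-player problems are known to be decidable for them. To our knowledge, however, algorithms for energy parity games have been limited to finitely many counters. We remove this limitation.

### Contributions

Our main result is that **single-sided parity games on Petri nets with unordered data are decidable** (Theorem 3.1). It extends the decidability theorem of Abdulla, Mayr, Sangnier and Sproston [AMSS13], on which the positive results of [FMP20] rest, to infinitely many counters. The problem becomes undecidable if the opponent may choose data, if the data are ordered, or if counters are indexed by pairs.

The second result concerns unknown initial credit (Theorem 3.2). For counters of any arity over any Ramsey domain, the existence of a winning finite-state controller is coNExpTime-complete. In bounded dimension it is coNP-complete, as it is without data. The difficulty is that the controller may use arbitrarily many values. We show that when no controller wins, the opponent has a certificate invariant under the symmetries of an *ordered* domain. The certificate consists of a positional strategy, a linear order on edges, and one finite linear program for each orbit of edges.

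Finally, we deduce that realizability is decidable for an extension of single-sided LRV with counting constraints (Theorem 7.1).

### Related works

Energy games with finitely many counters are studied in [BJK10, CDHR10, CRR14, AMSS13, CJLS17]. Reachability objectives in monotone games are treated in [RSV05], and energy-like objectives for other storage mechanisms in [SZ26]. Other approaches to synthesis over data use register automata [EFR21] or first-order logic [BBLS20].

For nets with unordered data, coverability [LNO+08], place boundedness [HLL+16], bi-reachability [KL24] and integer reachability [GKL26] are decidable. A recent preprint proves reachability undecidable [Shu26]. Linear algebra and linear programming with data are developed in [HL18, GHL23, YBK26, BFLP26].

We borrow the following ideas:

- The reduction from given to unknown credit by pumping comes from [AMSS13].
- Our ω-configurations are modelled on those of [HLL+16].
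- Self-covering strategy trees come from [BJK10, CRR14].
- Removing edges by linear programming, in order to detect zero cycles, is the method of [KS88].
- Extreme amenability was used to obtain symmetric solutions of infinite constraint systems in [KKOT15], and more recently in [HK26].

### Organization

Section 2 recalls the results we use, and Section 3 defines the games and states the main theorems. Section 4 gives the undecidability results. Sections 5 and 6 treat unknown and given initial credit. Section 7 returns to LRV, and Section 8 concludes.

## 2. Preliminaries

We write $\mathbb Z^{(Y)}$ and $\mathbb Q^{(Y)}$ for the vectors indexed by $Y$ with finitely many non-zero entries, and $\mathbf 1_y$ for a unit vector.

### Data domains

A *Ramsey domain* is a countably infinite structure $\mathbb D$ over a finite relational signature with these properties:

- One of its relations is a linear order.
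- It is homogeneous: every isomorphism between finite substructures extends to an automorphism.
- Its finite substructures are described by finitely many forbidden ones, and they form a Ramsey class.

Examples are $(\mathbb Q,<)$ and the random ordered graph. *Unordered data* can be compared only for equality. They are covered by taking $(\mathbb Q,<)$ and never mentioning the order.

Two tuples lie in the same orbit of the automorphism group iff they satisfy the same atomic formulas. For a fixed domain, the orbits of $n$-tuples can therefore be listed in time $2^{\mathrm{poly}(n)}$. We use the Ramsey property only in the following form, known as extreme amenability.

**Fact 2.1** ([KPT05]; see [BPT13] for fixing values). *Let $H$ be the group of automorphisms of a Ramsey domain that fix finitely many given values. Let $Z$ be an $H$-invariant set of labelled tuples of values, and let $K$ be a compact Hausdorff space. Every non-empty closed $H$-invariant subset of $K^Z$ contains a function that is constant on $H$-orbits.*

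### Finite energy games

An energy parity game is played by System and Environment on a directed graph whose vertices are divided between them. Each edge $e$ has a priority in $\mathbb N$ and a weight $w(e)\in\mathbb Z^{(X)}$, where $X$ is the set of counters.

A *configuration* $(v,M)$ consists of a vertex and a non-negative *marking* $M\in\mathbb Z^{(X)}$. The owner of $v$ chooses an outgoing edge, and its weight is added to $M$. System wins a play if no counter ever becomes negative and the greatest priority seen infinitely often is even. The initial marking is called the *credit*. If System wins with some credit, she wins with any larger one.

A *cycle* is a non-empty closed walk, which may repeat vertices and edges. It is *even* if its greatest priority is even. It is *good* if it is even and its total weight is non-negative on every counter.

**Fact 2.2** ([CRR14, Lemma 1]). *In a finite game, if System wins for some credit, then she has a finite-memory strategy that wins for some credit. Otherwise Environment has a positional strategy that wins against every credit. Under the latter strategy, no good cycle is reachable.*

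We also use Stiemke's lemma. For finitely many rational vectors $a_f$, either $\sum_f\lambda_fa_f=0$ for some strictly positive rationals $\lambda_f$, or there is a vector $y$ such that all $y\cdot a_f$ are non-negative and at least one is positive.

## 3. Energy games with data

An *energy game with data* is given by finitely many locations, counter names and rules. Each location has an owner and a number of registers. Each counter name has an arity. A rule from location $\ell$ to location $\ell'$ consists of:

- a quantifier-free guard on the registers $\bar x$ of $\ell$ and $\bar x'$ of $\ell'$, which may mention finitely many values as *parameters*;
- an integer combination of terms $p(\bar z)$, where $p$ is a counter name and $\bar z$ is a tuple of variables from $\bar x,\bar x'$;
- a priority.

These define an infinite energy parity game. Its vertices, forming a set $V$, are locations with a value in each register. Its counters, forming a set $X$, are counter names with a tuple of values. An edge is a rule together with values satisfying its guard, and its weight is obtained by substituting these values. We assume that every vertex has an outgoing edge. This can be ensured by adding edges to sinks that are losing for the player who takes them.

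The game is *single-sided* if, in each rule of Environment, the guard forces every register of the target to equal some register of the source. Each vertex of Environment then has finitely many outgoing edges. The game is *unary* if all counter names have arity at most one. Unary games over unordered data are games played on the data VASS of [KL24].

**Theorem 3.1** (given credit). *For single-sided unary games over unordered data, it is decidable whether System wins from a given configuration. If she does, one can compute a winning strategy that has finite memory and uses finitely many values.*

We say that System *wins finitely* from a vertex if, for some credit, she has a winning strategy under which only finitely many vertices are reachable. By Fact 2.2, this is equivalent to having a finite-state controller that wins for some credit.

**Theorem 3.2** (unknown credit). *Fix a Ramsey domain. Deciding whether System wins finitely from a given vertex of a single-sided game is coNExpTime-complete. It is coNP-complete when the arities and the numbers of registers and parameters are bounded by a constant.*

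For a first example, let System choose the identifiers of tasks while Environment decides when a processor is available. Submitting a task $x$ has weight $\mathit{pending}(x)$, and processing it has weight $-\mathit{pending}(x)$. The energy condition says that each processing step is matched by its own earlier submission of the same task.

A second example shows why order enters the proofs even for unordered data. In each round System names two distinct values $(a,b)$, and Environment moves one unit from the counter of one to the counter of the other. A positional strategy invariant under all permutations always moves from the first value to the second, or always the reverse. System defeats it by alternating $(a,b)$ and $(b,a)$. Yet Environment beats every finite-state controller. He fixes a linear order on the values and always moves the unit downwards, so that every cycle loses energy at its greatest value.

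## 4. Undecidability of three extensions

No hypothesis of Theorem 3.1 can simply be dropped. The arguments here adapt known ones, in particular the use of fresh values to simulate resets (see [RF11]).

**Proposition 4.1.** *The problem of Theorem 3.1 becomes undecidable if (a) Environment may choose values, or (b) guards may use the order of $\mathbb Q$, or (c) counter names may have arity two.*

*Proof.* Case (c) contains coverability for nets whose tokens carry pairs of unordered values, which is undecidable [Las16].

For the other cases, consider machines with four counters and with increment, decrement and reset instructions, where a decrement is blocked at zero. It is undecidable whether such a machine has an infinite run from $(q_0,0,0,0,n)$ for some $n$ [May03, Theorem 10].

We represent the $i$-th counter by $p_i(x_i)$, where $x_i$ is a register. System first increments the fourth counter as often as she likes, using edges of priority 1. She then simulates the machine using edges of priority 2.

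In case (b), she performs a reset by replacing $x_i$ with a greater value. Its counter is zero, so the simulation is exact. In case (a), Environment chooses the replacement. He can make the simulation exact by always choosing a new value, and any other choice leaves the counter at least as large as its true value. In both cases System wins from the zero marking iff the required run exists. ∎

## 5. Decidability for unknown initial credit

Fix a single-sided game over a Ramsey domain and an initial vertex $v_0$. Let $G$ be the group of automorphisms fixing the parameters and the values in $v_0$. For an edge $e$, let $G_e$ be the subgroup that also fixes the values in $e$.

We apply Fact 2.1 three times: to strategies, to linear functionals, and to orders on edges.

### 5.1. Reduction to one player

**Lemma 5.1** (symmetric strategies). *System does not win finitely from $v_0$ iff Environment has a $G$-invariant positional strategy under which no good cycle is reachable from $v_0$.*

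*Proof.* Suppose that System wins finitely, and let her play against any positional strategy. The play visits finitely many vertices, so it changes finitely many counters. Its greatest recurring priority $j$ is even. Choose infinitely many moments at which the play is at the same vertex, such that no priority above $j$ occurs after the first of them and $j$ occurs between any two. By Dickson's lemma, the marking at one of these moments is at most the marking at a later one. The play between them is a good cycle.

Conversely, suppose that System does not win finitely. Identify a positional strategy of Environment with the set of edges that it permits. Since his vertices have finite out-degree, these strategies form a closed subset of a product of copies of $\{0,1\}$.

For a finite set $U$ of vertices containing $v_0$, let $T_U$ consist of the strategies that permit no path from $v_0$ to a good cycle with both the path and the cycle inside $U$. This set is closed. It is non-empty by Fact 2.2, applied to the finite game in which System loses on leaving $U$.

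The sets $T_U$ decrease as $U$ grows, so by compactness their intersection is non-empty. The intersection consists of all positional strategies with no reachable good cycle. It is closed and $G$-invariant, and Fact 2.1 applies. ∎

Fix a $G$-invariant positional strategy $\tau$, and keep the part of the graph reachable from $v_0$ under $\tau$. For each remaining vertex $v$ and each counter $x$, add a loop at $v$ of priority 0 and weight $-\mathbf 1_x$. Call the resulting set of edges $E_\tau$. It is $G$-invariant.

A good cycle can be completed with new loops to an even cycle of weight zero. Conversely, deleting the new loops from an even cycle of weight zero leaves a good cycle. So we must decide whether $E_\tau$ has an even cycle of weight zero.

### 5.2. Certificates

**Lemma 5.2** (invariant functionals). *Let $H$ be as in Fact 2.1, and let $Y$ be an $H$-invariant set of labelled tuples. Let $W\subseteq\mathbb Q^{(Y)}$ be an $H$-invariant subspace, and let $\varphi:W\to\mathbb R$ be $\mathbb Q$-linear and $H$-invariant. There is a function $y:Y\to\mathbb R$, constant on $H$-orbits, such that $\varphi(u)=y\cdot u$ for all $u\in W$.*

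*Proof.* Let $\Sigma:\mathbb Q^{(Y)}\to\mathbb Q^{(Y/H)}$ sum the entries of a vector over each orbit. It suffices to show that $\varphi(u)=0$ whenever $u\in W$ and $\Sigma u=0$. Indeed, $\varphi$ then factors through $\Sigma(W)$, and any linear extension to $\mathbb Q^{(Y/H)}$ gives $y$.

Suppose that $\Sigma u=0$ and $\varphi(u)\ne0$. By scaling $u$ and $\varphi$, we may assume that $u$ has integer entries and $\varphi(u)=1/2$. Consider the set
$$\{\,z:Y\to\mathbb R/\mathbb Z \;\mid\; z\cdot(hu)=1/2 \text{ in }\mathbb R/\mathbb Z\text{ for all }h\in H\,\}.$$
It is closed and $H$-invariant. It is also non-empty: extend $\varphi$ linearly to $\mathbb Q^{(Y)}$ in any way, and reduce its values on unit vectors modulo 1.

By Fact 2.1, the set contains a function $z$ that is constant on orbits. Since $\Sigma u=0$, this function satisfies $z\cdot u=0$, a contradiction. ∎

For an edge $f$ from $v$ to $v'$, put
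$$\hat w(f)=w(f)+\mathbf 1_{v'}-\mathbf 1_v\ \in\ \mathbb Z^{(X\uplus V)}.$$
These vectors sum to zero along any cycle of weight zero. Given a linear order $\preceq$ on $E_\tau$, let $F_e$ be the set of edges lying on some cycle whose greatest edge is $e$.

**Lemma 5.3** (certificates). *The graph $E_\tau$ has no even cycle of weight zero iff there is a $G$-invariant linear order $\preceq$ on $E_\tau$ such that every edge $e$ with $F_e\neq\emptyset$ satisfies one of the following.*

- *(a) The priority of $e$ is odd, and no edge of $F_e$ has a greater priority.*
- *(b) Some function $y:X\uplus V\to\mathbb R$, constant on $G_e$-orbits, satisfies $y\cdot\hat w(f)\ge0$ for all $f\in F_e$ and $y\cdot\hat w(e)\ge 1$.*

*Proof.* Suppose that such an order exists, and let $e$ be the greatest edge of a cycle. All edges of the cycle belong to $F_e$. In case (a) the cycle is not even. In case (b) the sum of $y\cdot\hat w(f)$ along the cycle is positive, so its weight is not zero.

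The converse proceeds in three steps. We build orders and functionals on finite subgraphs, make them symmetric, and apply Lemma 5.2. To keep the search space compact, we record the values of the functionals on edges, normalized to $[0,1]$. Their coefficients could be unbounded.

Call a set of edges *cyclic* if it is the set of edges of a cycle. We seek a linear order $\preceq$ and a function $r:E_\tau\times E_\tau\to[0,1]$ that satisfy the following condition for every cyclic $F$ and every $e\in F$.

> $C(F,e)$: If $e$ is the greatest edge of $F$, then at least one of the following holds.
>
> (i) The priority of $e$ is odd and maximal in $F$.
>
> (ii) We have $r(e,e)=1$, and $\sum_{f\in F}\lambda_f\,r(e,f)=0$ for every $\lambda\in\mathbb Q^F$ with $\sum_{f\in F}\lambda_f\hat w(f)=0$.

*Finite subgraphs.* Let $D\subseteq E_\tau$ be finite. By induction on $|D|$, we satisfy all conditions with $F\subseteq D$. If $D$ has no cyclic subset, there is nothing to do. Otherwise, let $S$ be a maximal cyclic subset of $D$.

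If the greatest priority in $S$ is odd, let $e\in S$ have that priority.

If it is even, there is no relation $\sum_{f\in S}\lambda_f\hat w(f)=0$ with strictly positive coefficients. After scaling to integers, such a relation would describe a connected Eulerian multigraph, and hence an even cycle of weight zero. Stiemke's lemma therefore gives a vector $y$ for which the numbers $s(f)=y\cdot\hat w(f)$, with $f\in S$, are non-negative and not all zero. Choose $e\in S$ maximizing $s$, and set $r(e,f)=s(f)/s(e)$ for $f\in S$.

In both cases, make $e$ the greatest edge of $D$ and apply the induction hypothesis to $D\setminus\{e\}$. Every cyclic $F\subseteq D$ containing $e$ is included in $S$, so $C(F,e)$ holds. The other conditions for such an $F$ hold vacuously.

*Symmetry.* Regard $(\preceq,r)$ as a function from $E_\tau\times E_\tau$ to the compact space $\{0,1\}\times[0,1]$. The axioms of linear orders and the conditions $C(F,e)$ define closed sets. Any finitely many of them can be satisfied together, by the previous step. Their intersection is therefore non-empty, and it is $G$-invariant. By Fact 2.1, it contains a $G$-invariant pair $(\preceq,r)$.

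*Functionals.* Let $F_e\ne\emptyset$, and suppose that (a) fails. Then (i) fails for some cyclic set $F_0$ with greatest edge $e$. By concatenating cycles through $e$, we can include any finite subset of $F_e$ in a cyclic set $F\supseteq F_0$ with greatest edge $e$. For this $F$, (i) fails and so (ii) holds.

It follows that $\hat w(f)\mapsto r(e,f)$ defines a $\mathbb Q$-linear map on the span of $\{\hat w(f)\mid f\in F_e\}$. Both the span and the map are $G_e$-invariant. Lemma 5.2 gives the function $y$ required in (b). ∎

### 5.3. Proof of Theorem 3.2

*Upper bounds.* Let $k$ bound the arities and the numbers of registers and parameters. Every object considered below involves $O(k)$ values. For a game of size $m$, there are thus at most $\mathrm{poly}(m)\cdot2^{\mathrm{poly}(k)}$ orbits of such objects.

To certify that System does not win finitely, proceed as follows.

1. Guess $\tau$ as a union of orbits of edges, and check that it is a positional strategy.
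2. Compute the reachable vertices by a least fixed point on orbits. This gives $E_\tau$.
3. Guess $\preceq$ as a union of orbits of pairs, and check the order axioms on orbits of triples.
4. For one edge $e$ in each orbit, compute $F_e$. This takes a forward and a backward reachability computation among the edges $f\preceq e$, carried out on $G_e$-orbits.
5. If $F_e\neq\emptyset$, check (a) or (b). Condition (b) is a finite linear program, with one unknown for each $G_e$-orbit of $X\uplus V$ and one constraint for each $G_e$-orbit in $F_e$.

The procedure is correct by Lemmas 5.1 and 5.3. It runs in nondeterministic time $\mathrm{poly}(m)\cdot2^{\mathrm{poly}(k)}$.

*Lower bounds.* The problem is coNP-hard without data [CDHR10]. For coNExpTime-hardness, we apply the reduction of that paper to succinct 3SAT, which is NExpTime-complete [PY86]. An instance is a circuit that maps the index of a clause to its three literals, written as bit strings. We may assume that the circuit also outputs their complements.

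Use two parameters as bits, so that each literal indexes a counter. In each round, System fills registers with a clause index and the values of all gates, and the guard checks these values. Environment then selects a literal of the clause. Its counter is incremented, and the counter of its complement is decremented. All priorities are zero.

If the formula is satisfiable, Environment always selects a true literal. The total on false literals then decreases in every round, so System loses. Otherwise, every positional strategy of Environment selects some literal and also its complement, which gives a good cycle. The reachable game is finite, so System wins finitely by Fact 2.2. ∎

## 6. Decidability for given initial credit

We now fix a single-sided unary game over unordered data. By keeping the parameters and one dummy value in extra registers, we may assume that there are no parameters and that every counter name has arity one. Thus $X=P\times\mathbb D$ for a finite set $P$, and every permutation of $\mathbb D$ is a symmetry of the game.

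We show that the winning configurations and the losing configurations are both recursively enumerable. The second enumeration is the main task, and it uses Theorem 3.2.

### 6.1. Configurations with unbounded entries

An *ω-configuration* is a pair $c=(v,M)$, where $M:X\to\mathbb N\cup\{\omega\}$ has finitely many entries in $\mathbb N\setminus\{0\}$. Infinitely many entries may equal $\omega$. We use the following terms.

- The *pattern* of $c$ maps each value $a$ to the set $\{p\mid M(p,a)=\omega\}$.
- The *size* $|c|$ is the sum of the finite entries.
- A value is *active* if it occurs in $v$ or has a finite non-zero entry.
- We write $c\le c'$ if the vertices agree and the markings are ordered pointwise.
- We write $c[x:=\omega]$ for the result of raising the entry $x$ to $\omega$.

An ω-configuration is *winning* if System wins from some ordinary configuration below it, and *losing* otherwise. The losing ω-configurations are closed downwards and under permutations.

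For a pattern $\chi$, let $\Gamma_\chi$ be the group of permutations preserving $\chi$. For ω-configurations with pattern $\chi$, write $c\sqsubseteq c'$ if $\pi c\le c'$ for some $\pi\in\Gamma_\chi$. This is a well-quasi-order. To see this, label each active value with its pattern, its finite entries and the registers holding it, and apply the lemmas of Dickson and Higman.

Such a $\pi$ maps the active values of $c$ to active values of $c'$, and only its restriction to those values matters. This gives the following observation.

> (∗) If all active values of $c$ and $c'$ lie in a finite set $B$, then $\pi\in\Gamma_\chi$ can be chosen to fix every value outside $B$.

**Lemma 6.1** (finite controllers). *If System wins from a configuration, she has a winning strategy from it that has finite memory and uses finitely many values. The winning configurations can be enumerated together with such strategies.*

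*Proof.* The tree of plays of a winning strategy is finitely branching. Each branch has infinitely many moments such that the greatest priority between any two of them is even. Hence it has moments $i<j$ with $c_i\sqsubseteq c_j$ and with an even greatest priority in between. Cut each branch at the first such $j$, and link this leaf back to $i$. By König's lemma, the resulting tree is finite.

Finite trees of this form can be enumerated and checked. It remains to show that each one yields a winning strategy. Let $B$ be the set of values active somewhere in the tree.

System remembers a node $u$ and a permutation $\rho$ of $B$ such that the current configuration is at least $\rho c_u$. She plays the $\rho$-images of the moves in the tree. At a leaf $j$ linked to $i$, she uses (∗) to choose a permutation $\pi$ of $B$ with $\pi c_i\le c_j$. She then moves to node $i$ and replaces $\rho$ with $\rho\pi$. This preserves the invariant, so no counter becomes negative.

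The tree edges used infinitely often form a union of segments, each running from the target of a link to its leaf. Every such segment has an even greatest priority, so the parity condition holds. ∎

Call an ω-configuration $c$ *saturated* if it is losing and $c[x:=\omega]$ is winning for every finite entry $x$, including the zero entries.

**Lemma 6.2** (saturation).

1. *Every losing ω-configuration lies below a saturated one.*
2. *There is no infinite sequence of saturated ω-configurations whose patterns increase strictly under pointwise inclusion.*

*Proof.* For (1), go through the counters one by one, raising each to $\omega$ if the result is still losing. The limit is losing, since every ordinary configuration below it lies below some finite stage. It is saturated by construction.

For (2), suppose that $c_0,c_1,\ldots$ is such a sequence. An *embedding* of $(v,M)$ into $(v',M')$ is an injection $h:\mathbb D\to\mathbb D$ with $hv=v'$ and $M(p,a)\le M'(p,h(a))$ for all $p,a$. Anything that embeds into a losing ω-configuration is losing, because $h$ agrees with a permutation on each finite set.

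Apply the lemmas of Dickson and Higman to the labelled active values, and to the number, in $\mathbb N\cup\{\omega\}$, of inactive values of each pattern. After passing to a subsequence, we may assume that $c_0$ has a pattern-preserving embedding into every $c_j$.

Call $T\subseteq P$ *high* if it strictly contains a set $S$ that is the pattern of infinitely many values in $c_0$. We claim that every pattern-preserving embedding $h$ of $c_0$ into $c_j$ has all values of high pattern in its image.

Suppose that $h$ misses a value $b$ of high pattern $T\supsetneq S$. Choose an inactive value $a$ of pattern $S$ in $c_0$, and choose $p\in T\setminus S$. Redefining $h(a)=b$ gives an embedding of $c_0[(p,a):=\omega]$ into $c_j$. This contradicts the saturation of $c_0$, and proves the claim.

The claim implies that $c_0$ has only finitely many values of each high pattern. Otherwise we could compose $h$ with a non-surjective injection on the inactive values of that pattern. It also implies that each $c_j$ has exactly as many values of high pattern as $c_0$. Patterns only grow, and supersets of high sets are high. So the values of high pattern form the same finite set in every $c_j$.

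Now consider a value whose pattern in $c_0$ is shared by infinitely many values. It is outside this finite set, and it would enter the set if its pattern grew. Its pattern therefore never changes. Only finitely many values remain, and each can change its pattern at most $|P|$ times. This is a contradiction. ∎

### 6.2. Deriving losing configurations

For $d=(v,M)$ and an edge $e$ from $v$ to $v'$, write $d+e=(v',M+w(e))$, where $\omega+i=\omega$. If it has no negative entry, $d+e$ is an ω-configuration with the same pattern as $d$.

Let $c$ have pattern $\chi$, and let $n\ge|c|$. Let $\mathcal L$ be a $\Gamma_\chi$-invariant set of ω-configurations of pattern $\chi$ and size at most $n$. We define an auxiliary game $\mathcal H(c,n,\mathcal L)$.

Its vertices are the ω-configurations of pattern $\chi$ and size at most $n$, together with a winning sink and a losing sink for System. The initial vertex is $c$, and $(v,M)$ belongs to the owner of $v$. For each such $d=(v,M)$ and each edge $e$ leaving $v$, there is an edge from $d$ to:

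- the losing sink, if $d+e$ has a negative entry or belongs to $\mathcal L$;
- the winning sink, if the first case does not apply and $|d+e|>n$;
- the vertex $d+e$ otherwise, with the weight and priority of $e$.

Edges into sinks have weight zero. The counters are still $X$. Thus the finite entries are tracked exactly in the vertex, while the energy condition controls the entries marked $\omega$.

**Lemma 6.3** (auxiliary games). *It is decidable whether System wins $\mathcal H(c,n,\mathcal L)$ finitely.*

*Proof.* Up to permutation, an ω-configuration has a finite description. It lists the location, the equalities between registers, the entries of the values in registers, and the number of other values carrying each vector of entries. There are finitely many $\Gamma_\chi$-orbits of size at most $n$, so $\mathcal L$ is given by a finite list.

Identify $\mathbb D$ with $\mathbb Q$ so that $\chi$ is constant on each open interval determined by some finite set of parameters. This is possible because $\chi$ has finite range. Represent a vertex $(v,M)$ by the registers of $v$, followed by the increasing list of the other active values. Store the location of $v$ and the finite entries of the active values in the new location.

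The edges are then described by computable quantifier-free guards over $(\mathbb Q,<)$. The edges of Environment introduce no new values, so the game is single-sided. Theorem 3.2 applies. ∎

The *derivable* ω-configurations form the least set closed under two rules.

- **(D1)** If $c\le c'$ and $c'$ is derivable, then $c$ is derivable.
- **(D2)** If every member of $\mathcal L$ is derivable and System does not win $\mathcal H(c,n,\mathcal L)$ finitely, then $c$ is derivable.

This set is closed under permutations. Up to permutation, each rule has finitely many premises. A pair $c\le c'$ has a finite description like the one above, using pairs of vectors. By Lemma 6.3, the derivable ω-configurations are therefore recursively enumerable up to permutation.

**Lemma 6.4** (soundness). *Every derivable ω-configuration is losing.*

*Proof.* We use induction on derivations. Rule (D1) is immediate.

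For (D2), suppose that some ordinary configuration $c'\le c$ is winning. Take the strategy of Lemma 6.1, and play it in $\mathcal H(c,n,\mathcal L)$ with the marking of $c'$ as credit. Until a sink is reached, the configuration of the original game is winning and lies below the current vertex of $\mathcal H$.

The members of $\mathcal L$ are losing by induction, so the losing sink is never reached. The play therefore either reaches the winning sink or satisfies the original winning condition. Only finitely many values ever become active, so only finitely many vertices are reachable. Thus System wins $\mathcal H$ finitely, contrary to the premise of (D2). ∎

**Lemma 6.5** (completeness). *Every losing ω-configuration is derivable.*

*Proof.* The idea is as follows. If completeness fails, we find a pattern in which all counterexamples are saturated. System wins a suitable auxiliary game for this pattern. She replays that strategy in the original game, and sets aside a surplus whenever the finite entries grow. Since she keeps reusing one finite set of values, enough growth produces a large surplus on a single counter. Saturation then lets her win.

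*Choosing the pattern.* Call a losing, underivable ω-configuration a *counterexample*, and suppose that one exists. By Lemma 6.2(1) and (D1), every counterexample lies below a saturated counterexample.

Start with a saturated counterexample. If some counterexample with the same pattern is not saturated, saturate that one, which strictly increases the pattern. By Lemma 6.2(2), this process stops. We obtain a counterexample $c$, with pattern $\chi$, such that **every counterexample with pattern $\chi$ is saturated**.

*Choosing the size.* Consider paths $d_0=c,d_1,\ldots,d_m$ with $d_{i+1}=d_i+e_i$ and no negative entries. Call such a path *lean* if there are no $i<j$ with $d_i\sqsubseteq d_j$ and $|d_i|<|d_j|$. We show that lean paths visit only finitely many $\Gamma_\chi$-orbits.

If a lean path visits an orbit twice, delete the segment between the visits and apply a permutation to the remainder. The new path is lean and ends in the same orbit as before. Now $d_i\sqsubseteq d_j$ with $|d_i|=|d_j|$ implies that $d_i$ and $d_j$ lie in the same orbit. Hence every orbit on a lean path is reached by a path having no $i<j$ with $d_i\sqsubseteq d_j$. Each orbit has finitely many successor orbits. By König's lemma and the well-quasi-order property, there are only finitely many such sequences of orbits.

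Choose $n$ to bound the size of every ω-configuration on a lean path or one step beyond it. Let $\mathcal L$ consist of all derivable ω-configurations of pattern $\chi$ and size at most $n$. Since $c$ is not derivable, System wins $\mathcal H(c,n,\mathcal L)$ finitely. By Fact 2.2, she does so with a finite-memory strategy $\sigma$ that reaches finitely many vertices.

*Choosing the credit.* Let $B$ be a finite set containing the active values of all these vertices. The graph of reachable pairs of a vertex and a memory state of $\sigma$ is finite. Its cycles have non-negative weight, since Environment could otherwise repeat one forever. Thus there is $C\in\mathbb N$ such that every segment of a play consistent with $\sigma$ has weight at least $-C$ on every counter.

Let $\mathcal D$ be the finite set of ω-configurations with pattern $\chi$, size at most $n$, and active values in $B$. Consider all $d$ and all $d[x:=\omega]$, for $d\in\mathcal D$ and $x\in P\times B$. For each of these that is winning, fix an ordinary winning configuration below it, called its *witness*.

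Let $t\ge1$ bound the entries of all witnesses. Let $B'\supseteq B$ be a finite set containing their active values, and put $N=t\,|P|\,|B|$. Define an ordinary configuration $c^\circ\le c$ by keeping the finite entries of $c$ and replacing each entry $\omega$ at $(p,a)$ with
$$\begin{cases}t+(N+1)C&\text{if }a\in B',\\ 0&\text{otherwise.}\end{cases}$$
We show that System wins from $c^\circ$. This contradicts the assumption that $c$ is losing.

*The strategy.* System maintains three objects:

- a lean *virtual play* $d_0,\ldots,d_m$ of $\mathcal H$, consistent with $\sigma$;
- a permutation $\rho\in\Gamma_\chi$ that fixes every value outside $B$;
- a non-negative *surplus* vector $s$, supported on the counters in $P\times B$ that are finite in pattern $\chi$.

The invariant is that the real vertex is the vertex of $\rho d_m$, and that every counter finite in $\chi$ has its value in $\rho d_m$ plus its value in $s$. Initially the virtual play is just $c$, the permutation is the identity, and $s=0$.

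Before each move, System *stops* the simulation if $d_m$ is winning or some entry of $s$ is at least $t$.

Otherwise, she plays the $\rho$-image of the move prescribed by $\sigma$, or translates Environment's move by $\rho^{-1}$. This extends the virtual play. The move does not reach the losing sink, because $\sigma$ is winning. It does not reach the winning sink, by the choice of $n$. Call the new vertex $d_{m+1}$.

If the extended play is not lean, there are $i\le m$ and $\pi\in\Gamma_\chi$ with $\pi d_i\le d_{m+1}$ and $|d_i|<|d_{m+1}|$. By (∗), we may assume that $\pi$ fixes every value outside $B$. System then makes a *cut*. She adds the finite entries of $\rho(d_{m+1}-\pi d_i)$ to $s$, truncates the virtual play at $d_i$, and replaces $\rho$ with $\rho\pi$. This preserves the invariant and increases the total surplus by at least one.

*Correctness.* After $N$ cuts, some entry of $s$ is at least $t$. So there are at most $N$ cuts. Between cuts, the real play is a permuted segment of a play consistent with $\sigma$. Hence every counter marked $\omega$ whose data value lies in $B'$ stays at least $t$ during the simulation. The other counters marked $\omega$ are never changed. The remaining counters are non-negative by the invariant.

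Suppose that System never stops. After the last cut, the virtual play grows into an infinite play consistent with $\sigma$. From then on, the real play has the same priorities, so she wins.

Suppose that she stops because $d_m$ is winning. Then $\rho d_m\in\mathcal D$ is winning, and the real configuration is at least its witness. She switches to a winning strategy for that witness.

Finally, suppose that she stops with $d_m$ losing and $s(x)\ge t$. Either $d_m=c$, or $d_m$ was entered without reaching the losing sink and so lies outside $\mathcal L$. In both cases $d_m$ is a counterexample, and is therefore saturated. So is $\rho d_m$. Hence $(\rho d_m)[x:=\omega]$ is winning, and the real configuration is at least its witness. Again she switches to a winning strategy. ∎

*Proof of Theorem 3.1.* Enumerate in parallel the trees of Lemma 6.1 and the derivations built from (D1) and (D2). By Lemmas 6.1, 6.4 and 6.5, exactly one of the two enumerations produces the given configuration. In the first case, it also supplies the controller. ∎

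By Lemma 6.1, winning with some credit is the same as winning finitely for these games. Their unknown credit problem, with no restriction on strategies, is therefore in coNExpTime.

## 7. Single-sided LRV with counting is decidable

The logic $\mathrm{LRV}[\top,\approx,\leftarrow]$ of [FMP20] is linear temporal logic over Boolean variables and two kinds of tests on data variables. The *local test* $x\approx\mathsf X^jy$ compares $x$ with the value of $y$ at distance $j$. The *remote test* $x\approx\Diamond^{-1}y$ says that the value of $x$ occurred earlier under $y$.

In each round of a single-sided game, Environment sets his Boolean variables. System then sets her Boolean variables and all data variables. A play produces a sequence of valuations $\nu_1\nu_2\cdots$.

A *balance constraint* is a finite list of triples $(n_i,q_i,x_i)$, each consisting of an integer, a Boolean variable and a data variable. It holds if, for every value $a$ and every $m$,
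$$\sum_i n_i\cdot\bigl|\{\,j\le m\mid \nu_j(q_i)=\top\text{ and }\nu_j(x_i)=a\,\}\bigr|\ \ge\ 0.$$
For instance, two triples with coefficients $1$ and $-1$ express that no task is processed more often than it has been submitted. LRV cannot express this: on words with a single data value, it defines only ω-regular properties.

A *specification* is the conjunction of a formula and finitely many balance constraints. It is *separated* if its data variables split into sets $D_1$ and $D_2$ such that no test mixes the two sets, remote tests use only $D_1$, and balance constraints use only $D_2$. Taking $D_2=\emptyset$ gives the single-sided $\mathrm{LRV}[\top,\approx,\leftarrow]$ games of [FMP20].

**Theorem 7.1.** *Single-sided realizability is decidable for separated specifications. Without separation, it is undecidable.*

*Proof.* Let $l$ be the greatest distance in a local test. We construct a single-sided unary game that simulates the realizability game round by round. The locations record the Boolean valuations.

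Registers hold the values of the $D_2$-variables at the last $l+1$ positions. Each balance constraint becomes a counter name of arity one, whose counter at $a$ holds the sum displayed above.

The variables of $D_1$ are handled symbolically, as in [FMP20]. The location records the equalities among their values in the last $l+1$ positions. For each of these values, it also records the set of variables under which the value has occurred. For each non-empty $Y\subseteq D_1$, a counter of arity zero counts the values outside this window that have occurred under exactly the variables in $Y$.

For each distinct value at the next position, System declares it to be a value in the window, a new value, or an old value with set $Y$. In the last case she decrements the counter for $Y$. In a subsequent step, each value leaving the window increments the counter of its set. The declarations that keep these counters non-negative are exactly those that concrete values can realize.

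The declarations and the registers determine the truth of all tests, with a delay of at most $l$ positions. We take the product with a deterministic parity automaton for the formula, treating its tests as propositions. Strategies then translate round by round in both directions, and Theorem 3.1 applies.

Without separation, we can express the reduction of Proposition 4.1. The formula describes the control flow of the machine and requires the initial phase to end. It also says that $x_i$ keeps its value except at a reset of the $i$-th counter, where $\neg(x_i\approx\Diamond^{-1}x_i)$ must hold. One balance constraint on each $x_i$ enforces the increments and decrements. ∎

## 8. Conclusion

Energy parity games remain decidable with a counter for every unordered data value, provided that only System chooses the values. For unknown credit and finite-state controllers, decidability extends to all arities and all Ramsey domains.

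Our proof of Theorem 3.1 gives no complexity upper bound. The problem is Ackermann-hard, since it contains coverability for nets with unordered data [LT17]. We also leave open whether the minimal winning configurations can be computed, as they can without data [AMSS13], and whether Theorem 3.1 extends to nested equivalence relations.

## References

- [AMSS13] P. A. Abdulla, R. Mayr, A. Sangnier, J. Sproston. Solving parity games on integer vectors. CONCUR 2013.
- [BBLS20] B. Bérard, B. Bollig, M. Lehaut, N. Sznajder. Parameterized synthesis for fragments of first-order logic over data words. FoSSaCS 2020.
- [BFLP26] M. Blondin, V. Flügel, S. Lasota, G. A. Pérez. Continuous reachability in Petri nets with ordered data. arXiv:2612.43040.
- [BJK10] T. Brázdil, P. Jančar, A. Kučera. Reachability games on extended vector addition systems with states. ICALP 2010.
- [BPT13] M. Bodirsky, M. Pinsker, T. Tsankov. Decidability of definability. J. Symbolic Logic 78, 2013.
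- [CDHR10] K. Chatterjee, L. Doyen, T. A. Henzinger, J.-F. Raskin. Generalized mean-payoff and energy games. FSTTCS 2010.
- [CJLS17] T. Colcombet, M. Jurdziński, R. Lazić, S. Schmitz. Perfect half space games. LICS 2017.
- [CRR14] K. Chatterjee, M. Randour, J.-F. Raskin. Strategy synthesis for multi-dimensional quantitative objectives. Acta Informatica 51, 2014.
- [EFR21] L. Exibard, E. Filiot, P.-A. Reynier. Synthesis of data word transducers. LMCS 17(1), 2021.
- [FMP20] D. Figueira, A. Majumdar, M. Praveen. Playing with repetitions in data words using energy games. LMCS 16(3), 2020.
- [GHL23] A. Ghosh, P. Hofman, S. Lasota. Orbit-finite linear programming. LICS 2023.
- [GKL26] R. Guttenberg, Ł. Kamiński, S. Lasota. Integer reachability in data VASS. arXiv:2610.23725.
- [HK26] A. Healy, B. Klin. Karp's NP-complete problems over first-order definable structures. arXiv:2609.38436.
- [HL18] P. Hofman, S. Lasota. Linear equations with ordered data. CONCUR 2018.
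- [HLL+16] P. Hofman, S. Lasota, R. Lazić, J. Leroux, S. Schmitz, P. Totzke. Coverability trees for Petri nets with unordered data. FoSSaCS 2016.
- [KKOT15] B. Klin, E. Kopczyński, J. Ochremiak, S. Toruńczyk. Locally finite constraint satisfaction problems. LICS 2015.
- [KL24] Ł. Kamiński, S. Lasota. Bi-reachability in Petri nets with data. CONCUR 2024.
- [KPT05] A. S. Kechris, V. G. Pestov, S. Todorcevic. Fraïssé limits, Ramsey theory, and topological dynamics of automorphism groups. Geom. Funct. Anal. 15, 2005.
- [KS88] S. R. Kosaraju, G. F. Sullivan. Detecting cycles in dynamic graphs in polynomial time. STOC 1988.
- [Las16] S. Lasota. Decidability border for Petri nets with data: WQO dichotomy conjecture. Petri Nets 2016.
- [LNO+08] R. Lazić, T. Newcomb, J. Ouaknine, A. W. Roscoe, J. Worrell. Nets with tokens which carry data. Fundamenta Informaticae 88, 2008.
- [LT17] R. Lazić, P. Totzke. What makes Petri nets harder to verify: stack or data? In *Concurrency, Security, and Puzzles*, 2017.
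- [May03] R. Mayr. Undecidable problems in unreliable computations. Theoretical Computer Science 297, 2003.
- [PY86] C. H. Papadimitriou, M. Yannakakis. A note on succinct representations of graphs. Information and Control 71, 1986.
- [RF11] F. Rosa-Velardo, D. de Frutos-Escrig. Decidability and complexity of Petri nets with unordered data. Theoretical Computer Science 412, 2011.
- [RSV05] J.-F. Raskin, M. Samuelides, L. Van Begin. Games for counting abstractions. ENTCS 128, 2005.
- [Shu26] *Shuffles of data words and reachability of data VASS*. arXiv:2612.20758.
- [SZ26] I. Sağlam, G. Zetzsche. Infinite-state games with energy objectives beyond counters. ICALP 2026.
- [YBK26] J. Yang, M. Bojańczyk, B. Klin. The finite length property of the Rado graph and friends. arXiv:2605.21681.
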